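\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\expans}{\mathrm{expans}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ldist}[1]{\ell_{#1}\text{-}\mathrm{dist}}
\newcommand{\En}{\mathrm{Energy}}
\newcommand{\St}{\mathrm{Stress}}
\newcommand{\REM}{\mathrm{REM}}

\title{The Leading Constant in Dimensionality Reduction\\ for Practical Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

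\begin{abstract}
Bartal, Fandina and Larsen proved that embedding Euclidean point sets with average distortion $1+\eps$ requires dimension $\Omega(1/\eps^2)$. Thus the Johnson--Lindenstrauss (JL) transform, which uses about $1/(\pi\eps^2)$ dimensions, is optimal up to a constant factor. We study this factor.

For $n$-point sets with $\eps\to0$ and $\eps^2n\to\infty$, we prove that the optimal dimension lies between $(1-o(1))/(8\pi\eps^2)$ and $(1+o(1))/(16\eps^2)$. So JL is not asymptotically optimal: it uses between $16/\pi\approx5.09$ and $8$ times the necessary dimension. For the quadratic stress, energy and relative error we find the exact asymptotics $(1+o(1))/(4\eps^2)$, half of what JL uses. For the $q$-th moments of these measures the constant tends to $1/16$ as $q\uparrow2$, so it jumps by a factor of four at $q=2$.

These savings depend on how the pairs are weighted. If arbitrary weights are allowed, we prove that a scaled random orthogonal projection is exactly optimal among all maps, linear or not, in every dimension and for every moment.
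\end{abstract}

\section{Introduction}

A dimensionality reduction method maps a finite Euclidean set into $\ell_2^k$, for a small $k$, and keeps the distances as accurate as it can. The standard method is the random linear map of Johnson and Lindenstrauss \cite{JL}. For worst-case distortion $1+\eps$, the optimal dimension for $n$ points is now known to be $\Theta(\min\{n,\eps^{-2}\log(2+\eps^2n)\})$. The lower bound is due to Larsen and Nelson \cite{LN17} and Alon and Klartag \cite{AK17}, and the upper bound to Jain \cite{Jain}. In applications, however, an embedding is usually judged by an average over the pairs.

\paragraph*{Practical distortion measures}
Let $X\subset\ell_2$ be finite and let $f:X\to\ell_2^k$. For $x\ne y\in X$ put $d_{xy}=\norm{x-y}$ and $\hat d_{xy}=\norm{f(x)-f(y)}$. Let $\expans_f=\hat d/d$ and $\dist_f=\max\{\hat d/d,\,d/\hat d\}$. We write $\norm{\cdot}_q$ for the $L_q$ norm under the uniform distribution on pairs of distinct points.

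\begin{definition}[see \cite{BFN19,BFL}]
For $q\ge1$,
\begin{gather*}
\ldist q(f)=\norm{\dist_f}_q,\qquad \REM_q(f)=\norm{\dist_f-1}_q,\qquad \En_q(f)=\norm{\expans_f-1}_q,\\
\St_q(f)=\norm{\hat d-d}_q/\norm d_q,\qquad \St^*_q(f)=\norm{\hat d-d}_q/\norm{\hat d}_q .
\end{gather*}
The \emph{average distortion} is $\ldist1$. We call the last four the \emph{additive measures} of order $q$.
\end{definition}

For a measure $M$, let $k_M(n,\eps)$ be the least $k$ such that every $n$-point Euclidean set has a map into $\ell_2^k$ with $M\le\eps$. For $\ell_q$-distortion the requirement is $M\le1+\eps$.

Bartal, Fandina and Neiman \cite{BFN19} showed that JL achieves $O(1/\eps^2)$ for all these measures when $q$ is fixed, and proved a matching lower bound for the additive measures with $q\ge2$. Bartal, Fandina and Larsen \cite{BFL} then proved $k_M=\Omega(1/\eps^2)$ for $q=1$ and $\eps=\Omega(1/\sqrt n)$. They proposed the JL bounds as a benchmark for other methods. For that purpose the constant matters, and the one in their proof is about $10^{-12}$.

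The constant of JL itself is easy to find. Let $\gamma_q$ be the $L_q$ norm of a standard Gaussian, so $\gamma_1^2=2/\pi$ and $\gamma_2=1$. Under a Gaussian matrix each expansion is distributed as $\chi_k/\sqrt k$, which is asymptotically normal with mean $1$ and variance $1/(2k)$. So JL reaches an error $\eps$ of order $q$ at $k\sim\gamma_q^2/(2\eps^2)$. We ask whether this is optimal and, if not, what is.

\paragraph*{Our results}
In the first three theorems the exponent is fixed, and $o(1)$ refers to $\eps\to0$ and $\eps^2n\to\infty$. The upper bounds need no condition on $n$.

\begin{theorem}\label{thm:average}
For the average distortion, and more generally for $M=\ldist p$ with $p\ge1$,
\[
\frac{1-o(1)}{8\pi\eps^2}\le k_M(n,\eps)\le\frac{1+o(1)}{16\eps^2}.
\]
\end{theorem}

The two bounds differ by a factor of $\pi/2$. For the additive measures the gap closes as $q$ approaches $2$.

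\begin{theorem}\label{thm:additive}
For every additive measure $M$ of order $1\le q<2$,
\[
\frac{\gamma_q^2-o(1)}{16\eps^2}\le k_M(n,\eps)\le\frac{1+o(1)}{16\eps^2}.
\]
\end{theorem}

The case $q=2$ contains the stress minimized in metric multidimensional scaling. Here we get the exact constant, and the regular simplex is asymptotically the hardest input.

\begin{theorem}\label{thm:quadratic}
For every additive measure $M$ of order $2$,
\[
k_M(n,\eps)=\frac{1+o(1)}{4\eps^2}.
\]
For order $q>2$ we have $(1-o(1))/(4\eps^2)\le k_M(n,\eps)\le(\gamma_q^2+o(1))/(4\eps^2)$.
\end{theorem}

Thus for every fixed moment at least half of the dimensions used by JL are unnecessary. The table lists the coefficients of $1/\eps^2$.
\begin{center}
\begin{tabular}{l|ccc}
 & lower bound & upper bound & JL\\\hline
average distortion & $1/(8\pi)$ & $1/16$ & $1/\pi$\\
additive, $1\le q<2$ & $\gamma_q^2/16$ & $1/16$ & $\gamma_q^2/2$\\
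additive, $q=2$ & $1/4$ & $1/4$ & $1/2$\\
additive, $q>2$ & $1/4$ & $\gamma_q^2/4$ & $\gamma_q^2/2$
\end{tabular}
\end{center}

The measures can also be defined with respect to an arbitrary distribution $\Pi$ on the pairs, as in \cite{BFN19}. In that setting random projection is optimal with no loss at all.

\begin{theorem}\label{thm:weighted}
Let $1\le k<D$, and let $\phi:[0,\infty)\to[0,\infty]$ be lower semicontinuous with $\phi(t)\ge t-2$. Let $R$ be the length of the projection of a uniform unit vector of $\R^D$ onto a fixed $k$-dimensional subspace. Then
\[
\sup_{X,\Pi}\ \inf_{f:X\to\ell_2^k}\ \E_\Pi\,\phi(\expans_f)=\inf_{c\ge0}\ \E\,\phi(cR),
\]
where $X$ ranges over finite subsets of $\ell_2^D$ and $\Pi$ over distributions on pairs of distinct points of $X$.
\end{theorem}

This covers the weighted $\ell_q$-distortion, $\REM_q$ and $\En_q$ for every $q\ge1$. It also covers the weighted $\St_q$, which is $\En_q$ with the weights multiplied by $d_{xy}^q$. It follows that no data-oblivious random map, even a nonlinear one, has a better guarantee for every pair than random projection.

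For uniform weights we do not determine the exact constant when $q\ne2$. In particular, the factor $\pi/2$ in Theorem~\ref{thm:average} remains open. Nor do we treat uniform weights with $q$ growing as $\eps\to0$.

\paragraph*{Techniques}
The hard instance for $q<2$ is a Gaussian sample in dimension about $2k$. We do not encode it, as \cite{BFL} would. Instead we bound its error by duality. Given an embedding, we find a $k$-dimensional subspace that is uncorrelated with the images, and test the errors against the signs of the inner products in that subspace. The test must survive the deletion of a small fraction of the pairs, because rare large errors distort the passage from distances to inner products.

For the upper bounds we first keep $o(k)$ directions exactly. They are chosen so that the residuals of almost all pairs have a negligible inner product relative to the squared distance. We then map the residuals by a nonlinear map that preserves their norms. A normalized Gaussian projection removes half of the variance of JL. For $q<2$ it is better to spend almost all dimensions on principal components and to store only the norm of what remains, in a sparse vector. Two such vectors collide with probability about $1/k$. This is negligible compared with $k^{-q/2}$ exactly when $q<2$, which explains the jump at $q=2$.

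\paragraph*{Related work}
Sharp constants were known for the failure probability of \emph{linear oblivious} maps, asymptotically \cite{BGK18} and exactly \cite{Naor18,Sko21}. The last step in the proof of Theorem~\ref{thm:weighted} is the polar decomposition used there. The reduction to linear maps follows the differentiation method of nonlinear Banach space theory \cite{BL}. The lower bound in Theorem~\ref{thm:quadratic} is a direct consequence of a theorem of Buja, Logan, Reeds and Shepp \cite{BLRS} (see also \cite{DK26}). The new part of that theorem is the upper bound for all inputs.

Several ingredients have precedents. Testing against a sign matrix is standard in matrix rigidity \cite{Lokam}. Random beacons were used for embeddings in \cite{KSW09}. Known norms were used to reduce the variance of random projections in \cite{LHC06}, and principal components were combined with sketching in \cite{Hutch}. Our sparse map is a continuous variant of the hashing scheme of \cite{DIIM}.

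\section{Lower bounds for average distortion and additive measures}\label{sec:lower}

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. The main result of this section is the following.

\begin{proposition}\label{prop:lower}
Let $1\le q\le2$ and $0<\delta<1/10$. There is $K$ such that for all $k\ge K$ and $n\ge Kk$, some $n$-point subset of $\ell_2^{2k+4}$ satisfies
\[
\min\{\En_q(f),\St_q(f)\}\ge\frac{\gamma_q-C\delta}{4\sqrt{k+2}}
\]
for every map $f$ of it into $\ell_2^k$.
\end{proposition}

We prove a bipartite version with $\Theta(k)$ points here, and pass to any larger size in Appendix~\ref{app:size}.

Let $D=2(k+2)$, $s=AD$ and $N=BD$. Let $x_1,\dots,x_N,y_1,\dots,y_s$ be independent with law $N(0,I_D/D)$. Given $\delta$, we choose a large integer $A\ge\delta^{-2}$, then a small $\beta\le\delta^2$ and a large integer $B$. Finally we let $D\to\infty$. Let $Y$ be the matrix with rows $y_j$.

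Besides Gaussian concentration we use two standard facts \cite[Chapter 3]{LT}. \emph{Chevet's inequality} gives $\E\norm G_{\ell_2\to\ell_p}\le\sqrt D+\gamma_ps^{1/p}$ for a standard Gaussian $s\times D$ matrix $G$ and $p\ge2$. The \emph{dual Sudakov inequality} says that, for any norm $\norm\cdot_*$, the Euclidean unit ball is covered by $\exp(C(\E\norm g_*/t)^2)$ balls of $\norm\cdot_*$-radius $t$, where $g$ is a standard Gaussian vector.

\begin{lemma}\label{lem:regular}
With probability $1-o(1)$:
\begin{enumerate}
\item[(i)] $\norm Y_{\rm op}\le2\sqrt A$, and $\norm{y_j}\le2$ for all $j$;
\item[(ii)] $\sum_j|\inp{y_j}{z}|^3\le2$ for every unit vector $z$;
\item[(iii)] for every orthogonal projection $P$ of rank $D/2$, all but at most $\delta^2s$ indices $j$ satisfy $|\sqrt2\norm{Py_j}-1|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from Chevet's inequality and concentration, since $s^{1/3}=o(\sqrt D)$. For (iii), take a $(\delta/10)$-net of the projections in operator norm, of size at most $(30/\delta)^{D^2}$. For a fixed $P$, the events $|\sqrt2\norm{Py_j}-1|>\delta/2$ are independent and have probability at most $e^{-c\delta^2D}$. So more than $\delta^2s$ of them occur with probability at most $2^se^{-c\delta^4AD^2}$. For large $A$ we may take a union bound over the net. The bound $\norm{y_j}\le2$ extends the conclusion to all $P$.
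\end{proof}

Fix $Y$ with these properties. Let $\mathcal V$ be the set of $s\times(D/2)$ matrices $V$ whose rows $v_j$ have norm at most $9$. Call $J\subseteq[s]$ \emph{large} if $|J|\ge(1-\beta)s$. Define
\[
F_{V,J}(x)=\min_{\norm u\le9}\Big(\frac1s\sum_{j\in J}|\inp x{y_j}-\inp u{v_j}|^q\Big)^{1/q}.
\]
This is the least error that a new point $x$ can achieve against the indices in $J$, once each $y_j$ is represented by $v_j$.

\begin{lemma}\label{lem:dual}
If $V\in\mathcal V$, $J$ is large and $x\sim N(0,I_D/D)$, then
$(\E F_{V,J}(x)^q)^{1/q}\ge(\gamma_q-C\delta)/\sqrt{2D}$.
\end{lemma}

\begin{proof}
The matrix $\sum_{j\in J}v_jy_j^T$ has $D/2$ rows. So there is an orthogonal projection $P$ of rank $D/2$ such that the vectors $z_j=Py_j$ satisfy
\begin{equation}\label{eq:orth}
\sum_{j\in J}v_jz_j^T=0.
\end{equation}
Let $J'$ consist of the $j\in J$ with $|\sqrt2\norm{z_j}-1|\le\delta$. Then $|J'|\ge(1-2\delta^2)s$. For $j\in J'$ put $\hat z_j=z_j/\norm{z_j}$ and $\xi_j=\sqrt D\inp x{\hat z_j}$. The $\xi_j$ are standard Gaussians with correlations $\rho_{jl}=\inp{\hat z_j}{\hat z_l}$.

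Let $\psi(t)=\operatorname{sign}(t)(|t|/\gamma_q)^{q-1}$, and let $q'\ge2$ be the exponent dual to $q$. Then $\psi(\xi_j)$ has $L_{q'}$ norm $1$, and $\E\psi(\xi_j)\xi_j=\gamma_q$. Put $Z=\frac1s\sum_{j\in J'}\psi(\xi_j)v_j$. H\"older's inequality, first in $j$ and then in $x$, gives
\begin{equation}\label{eq:holder}
(\E F_{V,J}^q)^{1/q}\ge\frac1s\sum_{j\in J'}\E\,\psi(\xi_j)\inp x{y_j}-9\,\E\norm Z .
\end{equation}
We have $\E\psi(\xi_j)\inp x{y_j}=\gamma_q\norm{z_j}/\sqrt D$. So the first term is at least $(\gamma_q-C\delta)/\sqrt{2D}$, and it remains to show that $\E\norm Z^2\le C\delta^2/D$.

Since $\psi$ is odd and $\E\psi(\xi_j)^2\le1$, its Hermite expansion gives $|\E\psi(\xi_j)\psi(\xi_l)-\gamma_q^2\rho_{jl}|\le|\rho_{jl}|^3$. Hence
\[
\E\norm Z^2\le\frac1{s^2}\Big\|\sum_{j\in J'}v_j\hat z_j^T\Big\|_F^2+\frac{81}{s^2}\sum_{j,l\in J'}|\rho_{jl}|^3 .
\]
As $|\rho_{jl}|\le2|\inp{\hat z_j}{y_l}|$, Lemma~\ref{lem:regular}(ii) bounds the second term by $C/s\le C\delta^2/D$. By \eqref{eq:orth}, the matrix in the first term equals $\sum_{j\in J}t_jv_jz_j^T$, where $t_j=\norm{z_j}^{-1}-\sqrt2$ on $J'$ and $t_j=-\sqrt2$ on $J\setminus J'$. Since $\sum t_j^2\le C\delta^2s$, its Frobenius norm is at most $C\delta\sqrt s\,\norm Y_{\rm op}\le C\delta s/\sqrt D$.
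\end{proof}

Next we replace the Gaussian point by the sample, for all $V$ and $J$ at once.

\begin{lemma}\label{lem:sample}
With probability $1-o(1)$ over $x_1,\dots,x_N$, the following holds for every $V\in\mathcal V$. All but at most $\delta N$ indices $i$ satisfy $F_{V,J}(x_i)\ge(\gamma_q-C\delta)/\sqrt{2D}$ for every large $J$.
\end{lemma}

\begin{proof}
Since $q\le2$, the function $F_{V,J}$ is Lipschitz with constant $\norm Y_{\rm op}/\sqrt s\le2/\sqrt D$. So its variance is at most $4/D^2$, and Lemma~\ref{lem:dual} gives $\E F_{V,J}\ge(\gamma_q-C\delta)/\sqrt{2D}$. It falls more than $\delta/\sqrt D$ below its mean with probability at most $e^{-\delta^2D/8}$.

Choose $\beta$ so small that the number of large sets, which is at most $(e/\beta)^{\beta s}$, is at most $e^{\delta^2D/16}$. For a fixed $V$, each index $i$ then fails independently with probability at most $e^{-\delta^2D/16}$. So more than $\delta N$ indices fail with probability at most $2^Ne^{-\delta^3BD^2/16}$.

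The set $\mathcal V$ lies in the Frobenius ball of radius $9\sqrt s$, and a standard Gaussian matrix of its shape has expected operator norm at most $2\sqrt s$. By the dual Sudakov inequality, $\mathcal V$ contains a $\delta\sqrt A$-net in operator norm of size $\exp(CAD^2/\delta^2)$. Moving $V$ to the net changes each $F_{V,J}$ by at most $9\delta\sqrt{A/s}=9\delta/\sqrt D$. For $B\ge CA/\delta^5$ a union bound over the net finishes the proof.
\end{proof}

Write $d_{ij}=\norm{x_i-y_j}$ and $\hat d_{ij}=\norm{f(x_i)-f(y_j)}$.

\begin{corollary}\label{cor:bip}
With probability $1-o(1)$, we have $|d_{ij}-\sqrt2|\le\delta$ for all $i,j$, and every map $f$ of the points into $\ell_2^k$ satisfies
\[
\Big(\frac1{Ns}\sum_{i,j}|\hat d_{ij}-d_{ij}|^q\Big)^{1/q}\ge\frac{\gamma_q-C\delta}{2\sqrt D}.
\]
\end{corollary}

\begin{proof}
The bound on $d_{ij}$, and $\norm{x_i}\le2$ for all $i$, follow from concentration. Assume also the conclusions of Lemmas~\ref{lem:regular} and~\ref{lem:sample}. We may suppose that the left side is at most $1/\sqrt D$.

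Call a pair \emph{wild} if $|\hat d_{ij}-d_{ij}|>\delta$. At most a $1/(\delta\sqrt D)$ fraction of the pairs are wild. Call $i$ \emph{tame} if it lies in at most $\beta s/2$ wild pairs. For large $D$, at least $(1-\delta)N$ indices are tame. Fix a tame $i_0$ and translate so that $f(x_{i_0})=0$.

For tame $i$, let $J_i$ be the set of $j$ such that neither $(i,j)$ nor $(i_0,j)$ is wild. This set is large. We have $\norm{f(y_j)}\le2$ for $j\in J_{i_0}\supseteq J_i$, and hence $\norm{f(x_i)}\le4$. For tame $i$ and $j\in J_{i_0}$ define vectors in $\R^{k+2}$ by
\[
u_i=\Big(f(x_i),\ \tfrac12(\norm{x_i}^2-\norm{f(x_i)}^2),\ 1\Big),\qquad
v_j=\Big(f(y_j),\ 1,\ \tfrac12(\norm{y_j}^2-\norm{f(y_j)}^2)\Big),
\]
and let $v_j=0$ for the other $j$. All have norm at most $9$. For $j\in J_i$,
\[
|\inp{x_i}{y_j}-\inp{u_i}{v_j}|=\tfrac12|\hat d_{ij}^2-d_{ij}^2|\le(\sqrt2+2\delta)\,|\hat d_{ij}-d_{ij}|.
\]
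By Lemma~\ref{lem:sample}, at least $(1-2\delta)N$ indices $i$ therefore satisfy $(\frac1s\sum_j|\hat d_{ij}-d_{ij}|^q)^{1/q}\ge(\gamma_q-C\delta)/(2\sqrt D)$. Average over $i$.
\end{proof}

\subsection{Deducing the lower bounds}

Appendix~\ref{app:size} derives Proposition~\ref{prop:lower} from Corollary~\ref{cor:bip}. Apply the proposition with $k=\lfloor(\gamma_q-C\delta)^2/(16\eps^2)\rfloor-3$. The conditions $k\ge K$ and $n\ge Kk$ hold eventually, since $\eps\to0$ and $\eps^2n\to\infty$. Every map into $\ell_2^k$ then has energy and stress above $\eps$. Letting $\delta\to0$ gives the lower bound of Theorem~\ref{thm:additive} for these two measures.

For Theorem~\ref{thm:quadratic} we use the following result \cite{BLRS}. If $k\ge3$ and $z,z'$ are i.i.d.\ in $\R^k$ with $\E\norm z^2\le1$, then $\E\norm{z-z'}$ is largest when $z$ is a uniform unit vector $\omega$. Since $\sqrt{1-t}\le1-t/2-t^2/8-t^3/16$ on $[-1,1]$, that maximum satisfies
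\[
\sqrt2\,\E\sqrt{1-\omega_1}\le\sqrt2\Big(1-\frac1{8k}\Big).
\]
By centering and scaling, $\E\norm{z-z'}\le(1-\frac1{8k})(\E\norm{z-z'}^2)^{1/2}$ for every distribution. Thus $\E(\norm{z-z'}-1)^2\ge1-(1-\frac1{8k})^2$.

Let $X$ be the regular simplex with $n$ vertices and unit edges, and let $z$ be the image of a random vertex. Separating the event that the two vertices coincide, we get for all $q\ge2$
\[
\St_q(f)^2=\En_q(f)^2\ge\En_2(f)^2\ge\frac1{4k}-\frac1{64k^2}-\frac1n .
\]
As $1/n=o(\eps^2)$, an error of at most $\eps$ forces $k\ge(1-o(1))/(4\eps^2)$. The other measures, including those in Theorem~\ref{thm:average}, follow by Appendix~\ref{app:measures}.

\section{Upper bounds for average distortion and additive measures}\label{sec:upper}

Fix $q\ge1$ and $\alpha\in\{0,q\}$. Let $\Pi$ be the distribution on ordered pairs of distinct points of $X$ that is proportional to $d_{xy}^\alpha$. The quantity $(\E_\Pi(\dist_f-1)^q)^{1/q}$ equals $\REM_q(f)$ when $\alpha=0$, and is at least $\St_q(f)$ when $\alpha=q$. In this section asymptotic notation refers to $k\to\infty$, is uniform in $X$, and may depend on the fixed exponents.

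\begin{proposition}\label{prop:upper}
Every finite Euclidean set has a map $f$ into $\ell_2^k$ with
\[
\big(\E_\Pi(\dist_f-1)^q\big)^{1/q}\le\frac{1+o(1)}{\sqrt k}\cdot
\begin{cases}1/4,&q<2,\\ \gamma_q/2,&q\ge2.\end{cases}
\]
For fixed $p\ge1$ it also has a map with $\ldist p(f)\le1+(1+o(1))/(4\sqrt k)$.
\end{proposition}

With Appendix~\ref{app:measures}, this gives all the upper bounds in Theorems~\ref{thm:average}--\ref{thm:quadratic}.

We may assume $n=|X|>k$. Put the origin at the centroid of $X$. Let $\mu$ be uniform on $X$, let $\mu_\alpha$ be proportional to $\norm x^\alpha\mu$ (with $0^0=1$), and let $\bar\mu=(\mu+\mu_\alpha)/2$. Let $Z=\E_{\mu\times\mu}[d_{xy}^\alpha\mathbf 1_{x\ne y}]$. If $\alpha=0$ then $Z=1-1/n$. If $\alpha=q$ then $Z\ge\E_\mu\norm x^q$ by Jensen's inequality, and $d_{xy}^q\le2^{q-1}(\norm x^q+\norm y^q)$. In both cases
\begin{equation}\label{eq:dominate}
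\Pi\le2^{q+1}\,\bar\mu\times\bar\mu .
\end{equation}
Set $m=\lfloor k/\log k\rfloor$ and $k_1=k-3m$. A vanishing vector divided by zero is read as $0$, and $\hat c=c/\norm c$.

\begin{lemma}\label{lem:pca}
Let $w,w'$ be i.i.d.\ with $\norm w\le1$, and let $l\ge1$. The span of the support of $w$ has a subspace of dimension at most $l$ such that the projection $Q$ onto its orthogonal complement satisfies $\E\inp{Qw}{Qw'}^2\le1/(4l)$.
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\E ww^T$. Their sum is at most $1$. Removing the top $l$ eigenvectors leaves $\sum_{i>l}\lambda_i^2\le\lambda_l(1-l\lambda_l)\le1/(4l)$.
\end{proof}

The next lemma does not depend on the range of distances in $X$. This is needed because the errors are relative.

\begin{lemma}\label{lem:beacons}
There is a subspace $V$ of dimension at most $2m$ with the following properties. Let $b_x$ be the projection of $x$ onto $V^\perp$, and let $\eta_{xy}=\min\{1,|\inp{b_x}{b_y}|/d_{xy}^2\}$. Then $\E_\Pi\eta^2=O(1/m)$. If $q\le2$, then also
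\begin{equation}\label{eq:mass}
\E_{\mu\times\mu}(2\norm{b_x}\norm{b_y})^{\alpha/2}\le(1+o(1))Z.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ consist of $m$ independent samples from $\bar\mu$, and let $\rho(x)$ be the distance from $x$ to $S\cup\{0\}$. For independent $x,y\sim\bar\mu$, exchangeability of $y$ and the samples gives $\Pr[d_{xy}<\rho(x)]\le1/(m+1)$. Fix $S$ for which the pairs with $d_{xy}<\max\{\rho(x),\rho(y)\}$ have $\bar\mu\times\bar\mu$-measure at most $2/m$.

The projection of $x$ onto $S^\perp$ has norm at most $\rho(x)$. Divide it by $\rho(x)$ and apply Lemma~\ref{lem:pca} with $x\sim\bar\mu$ and $l=m$. Let $V$ be spanned by $S$ and the resulting subspace. Then $w_x=b_x/\rho(x)$ satisfies $\E_{\bar\mu\times\bar\mu}\inp{w_x}{w_y}^2\le1/(4m)$. Outside the exceptional pairs we have $\eta_{xy}\le|\inp{w_x}{w_y}|$. So the first claim follows from \eqref{eq:dominate}.

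Inequality \eqref{eq:mass} is clear for $\alpha=0$. For $\alpha=q\le2$ we use
\begin{equation}\label{eq:cosine}
2\norm{b_x}\norm{b_y}\le\norm{b_x}^2+\norm{b_y}^2\le d_{xy}^2+2|\inp{b_x}{b_y}|.
\end{equation}
Since $t^{q/2}$ is subadditive, it suffices to show $\E_{\mu\times\mu}|\inp{b_x}{b_y}|^{q/2}=o(Z)$. We have $\rho(x)\le\norm x$ and $\mu_q\le2\bar\mu$, so
\[
\E_{\mu\times\mu}|\inp{b_x}{b_y}|^{q}\le(\E_\mu\norm x^q)^2\,\E_{\mu_q\times\mu_q}|\inp{w_x}{w_y}|^q\le Z^2m^{-q/2}.
\]
Apply the Cauchy--Schwarz inequality.
\end{proof}

Both of our embeddings have the same form. Take a subspace $U$ and a map $h$ that sends unit vectors to unit vectors. Let $c_x$ be the projection of $x$ onto $U^\perp$, and set
\[
f(x)=\big(x-c_x,\ \norm{c_x}\,h(\hat c_x)\big).
\]
The second component is $0$ when $c_x=0$. Expanding the squares gives
\begin{align}
\hat d_{xy}^2-d_{xy}^2&=2\norm{c_x}\norm{c_y}\big(\inp{\hat c_x}{\hat c_y}-\inp{h(\hat c_x)}{h(\hat c_y)}\big),\label{eq:diff}\\
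\expans_f(x,y)^2&=1-\lambda+\lambda\,\expans_h(\hat c_x,\hat c_y)^2,\qquad
\lambda=\frac{\norm{c_x}\norm{c_y}\norm{\hat c_x-\hat c_y}^2}{d_{xy}^2}\in[0,1].\label{eq:convex}
\end{align}
If $\lambda=0$ the distance is preserved. Otherwise $\dist_f(x,y)\le\dist_h(\hat c_x,\hat c_y)$.

\subsection{Average distortion and moments below two}

We need a map $h$ that makes well-separated vectors exactly orthogonal, yet has moderate distortion at every scale.

\begin{lemma}\label{lem:sparse}
Fix $j\ge2$. For large $m$ there is a random map $h$ from the unit sphere to unit vectors of $\R^m$ with nonnegative coordinates, such that for all $u\ne u'$:
\begin{enumerate}
\item[(i)] $(\E\,\dist_h(u,u')^{j/2})^{2/j}=O(m^{1/j})$;
\item[(ii)] if $\inp u{u'}\le1/2$, then $\Pr[\inp{h(u)}{h(u')}\ne0]=O(1/m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\lfloor m^{1/j}\rfloor\ge4$. Let $\Gamma:\R/\mathbb Z\to\R^L$ run through $e_1,e_2,\dots,e_L,e_1$ along quarter circles, at constant speed. It is $2L$-Lipschitz. If $\inp{\Gamma(a)}{\Gamma(a')}>0$, the two points lie on the same arc or on adjacent arcs, and then
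\begin{equation}\label{eq:curve}
\norm{\Gamma(a)-\Gamma(a')}\ge\tfrac L2\,|a-a'|_{\R/\mathbb Z}.
\end{equation}
For adjacent arcs this follows by looking at the two coordinates that the arcs do not share.

Take independent standard Gaussian vectors $g_1,\dots,g_j$, and put
\[
h(u)=\Gamma(\inp{g_1}u)\otimes\cdots\otimes\Gamma(\inp{g_j}u)\in\R^{L^j}.
\]
The inner product $\inp{h(u)}{h(u')}$ is a product of $j$ numbers in $[0,1]$. So $\norm{h(u)-h(u')}$ is at least each of the $j$ distances between corresponding factors, and at most their sum.

Let $t=\norm{u-u'}\le2$. The upper estimate gives $\expans_h\le2L\sum_i|\inp{g_i}{u-u'}|/t$, whose $L_{j/2}$ norm is $O(L)$. Modulo $1$, the variable $\inp{g_i}{u-u'}$ has density at most $1+1/(t\sqrt{2\pi})\le3/t$. So the lower estimate and \eqref{eq:curve} give, for every $r>0$,
\[
\Pr\big[\inp{h(u)}{h(u')}>0\text{ and }\norm{h(u)-h(u')}\le r\big]\le\Big(\frac{12r}{Lt}\Big)^j .
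\]
Taking $r=\sqrt2$ and $t\ge1$ proves (ii). Taking $r=\tau t$ with $\tau\le1/2$ gives $\Pr[\expans_h\le\tau]\le(12\tau/L)^j$, because $r\le1$ forces a positive inner product. So $1/\expans_h$ has bounded $L_{j/2}$ norm, which proves (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper} for $q<2$ and for $\ldist p$]
If all $b_x$ vanish, $X$ embeds isometrically. Otherwise apply Lemma~\ref{lem:pca} with $l=k_1$ to $\hat b_x$, where $x$ is drawn from $\mu'\propto\norm{b_x}^{\alpha/2}\mu$. Let $U$ be the sum of $V$ and the resulting subspace, and take $h$ from Lemma~\ref{lem:sparse}. The target dimension is at most $2m+k_1+m=k$. Put
\[
r_{xy}=\frac{\inp{c_x}{c_y}}{\norm{b_x}\norm{b_y}},\qquad
\theta_{xy}=\frac{\inp{c_x}{c_y}}{d_{xy}^2},\qquad \delta=\frac1{\log k}.
\]
By construction $\E_{\mu'\times\mu'}r^2\le1/(4k_1)$. If $\eta_{xy}\le\delta$, then \eqref{eq:cosine} gives $2\norm{b_x}\norm{b_y}\le(1+2\delta)d_{xy}^2$. As $\alpha<4$, this implies
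\[
d_{xy}^\alpha\,\theta_{xy}^2\le\tfrac14(1+2\delta)^2(2\norm{b_x}\norm{b_y})^{\alpha/2}\,r_{xy}^2 .
\]
Averaging over $\mu\times\mu$ and using \eqref{eq:mass}, we obtain
\begin{equation}\label{eq:theta}
\E_\Pi[\theta^2\mathbf 1_{\eta\le\delta}]\le\frac{1+o(1)}{16k}.
\end{equation}

Now draw $(x,y)\sim\Pi$ and $h$ independently. Let $\mathcal B$ be the event that at least one of the following occurs:
\begin{itemize}
\item $\eta_{xy}>\delta$ or $|\theta_{xy}|>\delta$;
\item $c_x,c_y\ne0$, $\inp{\hat c_x}{\hat c_y}\le1/2$ and $\inp{h(\hat c_x)}{h(\hat c_y)}\ne0$.
\end{itemize}
By Lemma~\ref{lem:beacons}, \eqref{eq:theta} and Lemma~\ref{lem:sparse}(ii), $\Pr[\mathcal B]=O(1/(\delta^2m))\le k^{-1+o(1)}$. For fixed $p<j/2$, H\"older's inequality and Lemma~\ref{lem:sparse}(i) give
\begin{equation}\label{eq:bad}
\E[\dist_f^p\,\mathbf 1_{\mathcal B}]\le O(m^{p/j})\Pr[\mathcal B]^{1-2p/j}\le k^{-1+3p/j+o(1)}.
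\end{equation}

Outside $\mathcal B$, the difference of inner products in \eqref{eq:diff} is at most $|\inp{\hat c_x}{\hat c_y}|$ in absolute value. Indeed, either the inner product of the $h$-values is zero, or it lies in $[0,1]$ while $\inp{\hat c_x}{\hat c_y}>1/2$. Hence $|\expans_f^2-1|\le2|\theta|\le2\delta$, and so $\dist_f-1\le(1+o(1))|\theta|$.

For $q<2$ choose $j$ with $3q/j<1-q/2$. Then \eqref{eq:theta}, Jensen's inequality and \eqref{eq:bad} with $p=q$ give $\E(\dist_f-1)^q\le(1+o(1))(16k)^{-q/2}$.

For $\ldist p$ take $\alpha=0$, $q=1$ and $j>6p$. Outside $\mathcal B$ we have $\dist_f^p\le1+(1+o(1))p|\theta|$. So $\E\,\dist_f^p\le1+(1+o(1))p/(4\sqrt k)$, and we take $p$-th roots. In each case some outcome of $h$ achieves the expectation.
\end{proof}

\subsection{The second and higher moments}

\begin{proof}[Proof of Proposition~\ref{prop:upper} for $q\ge2$]
Take $U=V$, so that $c_x=b_x$. Let $h(u)=Gu/\norm{Gu}$, where $G$ is a standard Gaussian matrix with $k_1$ rows. We claim that for every pair
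\begin{equation}\label{eq:pair}
\big(\E_G(\dist_f(x,y)-1)^q\big)^{1/q}\le(1+2\eta_{xy}+o(1))\frac{\gamma_q}{2\sqrt k}.
\end{equation}
This suffices, since $0\le\eta\le1$ and $\E_\Pi\eta^2\to0$.

If $b_x$ and $b_y$ are linearly dependent, the distance is preserved. Otherwise let $u=\hat b_x$ and $u'=\hat b_y=u\cos\vartheta+w\sin\vartheta$, where $0<\vartheta<\pi$ and $w\perp u$ is a unit vector. Let $\chi=\norm{Gu}$. Let $g$ be the component of $Gw$ along $Gu$, and let $\chi'$ be the length of the rest of $Gw$. These are independent, with laws $\chi_{k_1}$, $N(0,1)$ and $\chi_{k_1-1}$. Put $\zeta=(\zeta_1,\zeta_2)=(g/\chi,\ \chi'/\chi-1)$. The angle $\hat\vartheta$ between $Gu$ and $Gu'$ is the polar angle of
\begin{equation}\label{eq:polar}
(\cos\vartheta,\sin\vartheta)+\zeta\sin\vartheta .
\end{equation}
The vector $\sqrt k\,\zeta$ converges in law to a standard Gaussian in the plane, and each of its moments stays bounded. So $T=\zeta_2\cos\vartheta-\zeta_1\sin\vartheta$ has $L_q$ norm $(\gamma_q+o(1))/\sqrt k$, uniformly in $\vartheta$.

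Suppose that $\norm\zeta\le c$, for a small constant $c$. Then \eqref{eq:polar} gives $\hat\vartheta-\vartheta=(T+O(\norm\zeta^2))\sin\vartheta$. Therefore $\cos\vartheta-\cos\hat\vartheta=(T+O(\norm\zeta^2))\sin^2\vartheta$, and
\[
\expans_h^2=\frac{1-\cos\hat\vartheta}{1-\cos\vartheta}=1+(1+\cos\vartheta)T+O(\norm\zeta^2).
\]
By \eqref{eq:convex}, $\dist_f-1\le\frac12\lambda(1+\cos\vartheta)|T|+O(\norm\zeta^2)$. If $\cos\vartheta>0$, then
\[
\lambda\cos\vartheta\le\min\{1,\,2\inp{b_x}{b_y}/d_{xy}^2\}\le2\eta_{xy}.
\]
So $\lambda(1+\cos\vartheta)\le1+2\eta_{xy}$ in all cases, and the event $\norm\zeta\le c$ contributes at most the right side of \eqref{eq:pair}.

The probability of $\norm\zeta>c$ decays faster than any power of $k$. It thus remains to bound $\E\,\dist_h^{2q}$ uniformly in $\vartheta$. First,
\[
\expans_h\le\frac{2\norm{G(u-u')}}{\norm{u-u'}\,\norm{Gu}}.
\]
Second, $\cot\hat\vartheta=(\cot\vartheta+\zeta_1)/(1+\zeta_2)$. Since $\cot t\le1/t\le1+\max\{\cot t,0\}$ on $(0,\pi)$,
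\[
\frac1{\expans_h}\le\frac\pi2\cdot\frac\vartheta{\hat\vartheta}\le\frac\pi2\Big(\pi+(1+\pi|\zeta_1|)\frac\chi{\chi'}\Big).
\]
The laws of these two bounds do not depend on $\vartheta$, and their moments of order $2q$ stay bounded as $k\to\infty$.
\end{proof}

\section{Exact lower bound for weighted measures}\label{sec:weighted}

We prove Theorem~\ref{thm:weighted}. Denote its left side by $W$ and its right side by $W_0$. A uniformly random orthogonal projection, scaled by $c$, gives every pair the expected cost $\E\phi(cR)$. So $W\le W_0$. For the converse we may assume $W<\infty$.

\begin{lemma}\label{lem:field}
There is a jointly measurable random map $F:\R^D\to\R^k$ with $F(0)=0$ and $\E\phi(\expans_F(x,y))\le W$ for all $x\ne y$.
\end{lemma}

\begin{proof}
Fix a finite $X$ and $\delta>0$. Each $f$ has a cost vector $(\phi(\expans_f(x,y)))_{x\ne y}$, and some cost vector is finite since $W<\infty$. We claim that a convex combination of finite cost vectors has all its coordinates below $W+\delta$. Otherwise the separation theorem gives a distribution on pairs under which every finite cost vector has mean at least $W+\delta$. After mixing in a little of the uniform distribution, every map has mean cost at least $W+\delta/2$. This contradicts the definition of $W$.

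Apply the claim to finite sets $X_l\ni0$ increasing to $\mathbb Q^D$, with $\delta=1/l$. We get random maps $F_l$, which we translate so that $F_l(0)=0$. Since $\phi(t)\ge t-2$, we have $\E\norm{F_l(x)}\le(W+3)\norm x$. By tightness, a subsequence converges in distribution to a random map $F$ on $\mathbb Q^D$. By lower semicontinuity, $F$ satisfies the required inequality on rational pairs.

In particular $\E\norm{F(x)-F(y)}\le(W+2)\norm{x-y}$. So $F$ extends to a Lipschitz map from $\R^D$ into $L_1$, which has a jointly measurable version. Fatou's lemma extends the inequality to all pairs.
\end{proof}

\subsection{Deducing the lower bound}

Let $Q=(0,1)^D$. Almost surely $F$ is locally integrable. By Fatou's lemma, for each coordinate vector $e_i$,
\[
\E\liminf_{l\to\infty}\ l\int_Q\norm{F(x+e_i/l)-F(x)}\,dx\le W+2 .
\]
So almost surely $F$ has bounded variation on $Q$. A function of bounded variation is $L_1$-differentiable almost everywhere \cite[Section 6.1]{EG}. That is, for almost every $x\in Q$ there is a linear map $A_x:\R^D\to\R^k$ such that $z\mapsto l(F(x+z/l)-F(x))$ converges to $A_x$ in $L_1$ of the unit ball.

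Let $x$ be uniform in $Q$ and let $z$ be uniform in the unit ball. By Fatou's lemma and lower semicontinuity,
\[
W\ge\liminf_{l\to\infty}\E\,\phi\big(\expans_F(x,x+z/l)\big)\ge\E\,\phi\big(\norm{A_xz}/\norm z\big).
\]
Condition on $F$ and $x$, and take a $k$-dimensional subspace that contains the row space of $A_x$. The projection of $z/\norm z$ onto it has the form $R\omega$, where $\omega$ is a unit vector independent of $R$. Hence $\norm{A_xz}/\norm z=\norm{A_x\omega}R$. Conditioning also on $\omega$ shows that the last expectation is at least $W_0$. \qed

\appendix

\section{Point sets of any size}\label{app:size}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $n\ge N+s$, and draw $n$ independent points from $N(0,I_D/D)$. Call an ordered tuple of $N+s$ distinct sample points \emph{hard} if it satisfies the conclusion of Corollary~\ref{cor:bip}, with its first $N$ entries as the $x_i$ and the rest as the $y_j$.

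The expected fraction of tuples that are not hard is $o(1)$, uniformly in $n$. So is the expected average of $(d_{xy}-\sqrt2)^2$ over the pairs. By Markov's inequality there is an outcome $X$ in which at least a $1-\delta$ fraction of the tuples are hard and $\norm d_q\le\sqrt2+\delta$.

A uniform pair $(x_i,y_j)$ from a uniform tuple is a uniform pair of distinct points of $X$. Averaging over the tuples, we see that every $f:X\to\ell_2^k$ has $\norm{\hat d-d}_q\ge(\gamma_q-C\delta)/(2\sqrt D)$. This gives $\St_q(f)\ge(\gamma_q-C\delta)/(2\sqrt{2D})$. The same bound holds for $\En_q(f)$, because $d_{ij}\le\sqrt2+\delta$ in a hard tuple. Finally, $2\sqrt{2D}=4\sqrt{k+2}$.
\end{proof}

\section{The remaining measures}\label{app:measures}

For every pair, $|\expans_f-1|\le\dist_f-1$. Hence
\[
\En_q(f)\le\REM_q(f),\qquad \En_1(f)\le\ldist1(f)-1\le\ldist p(f)-1 .
\]
So the lower bounds for energy pass to $\REM_q$ and to $\ell_p$-distortion, and the upper bounds for $\REM_q$ pass to energy. With $\gamma_1^2/16=1/(8\pi)$, this gives the lower bound of Theorem~\ref{thm:average}.

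The triangle inequality gives $|1/\St_q(f)-1/\St_q^*(f)|\le1$. So the two stress measures agree up to a factor $1+o(1)$ whenever one of them tends to zero, and both bounds pass to $\St_q^*$.

Finally, the $\sigma$-distortion considered in \cite{BFL} is the energy of a scalar multiple of $f$. All our lower bounds for energy therefore hold for it as well.

\end{document}
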